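# Refinement Boundaries and the Convergence of Numerical Waveforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlochower, Ponce, and Lousto found that a fast mesh-refinement algorithm gives apparently nonconvergent waveforms, and that with an accurate one the phase oscillates with resolution. We prove that both effects already occur for a fully resolved plane gravitational wave. A refinement boundary acts as a thin shell, whose strength we compute. The fast algorithm does not converge, and the accurate one has a second-order error. The more recent dense-output algorithm, reported to be fourth-order accurate, has a third-order error. For small Courant factor and dissipation, the shell strength changes by a factor of about 2.6 according to whether the boundary lies on an even or an odd gridpoint. As a result, one step in four of a typical convergence series increases the error, however high the resolution. We then construct a subcycled moving-box algorithm without this defect. For smooth solutions of the nonlinear Einstein equations in generalized harmonic form, we prove that its waveform phase has an expansion in powers of the grid spacing to any prescribed order. The phase then converges monotonically and can be Richardson extrapolated. All results are analytic.

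## I. INTRODUCTION

Since the first long-term evolutions of black-hole binaries [1, 2], many waveforms have been computed with finite differences on nested moving boxes, with smaller timesteps on finer levels [3, 4]. Their error bars usually come from Richardson extrapolation. This assumes that the error is a series in the grid spacing $h$ with fixed coefficients.

Zlochower, Ponce, and Lousto (ZPL) [5] tested that assumption at high resolution and found two failures. With reduced buffer zones [6] and other shortcuts, the phase appeared to approach a limit that depended on the Courant factor. Without the shortcuts, the phase oscillated with resolution. They suggested reflections of unresolved radiation, or low-order error terms, as the cause. They also noted that their box boundaries shifted between resolutions, and left the effect of this open.

Later work has reduced the noise. Modified gauges soften the initial lapse pulse [7], although bursts attributed to boundary reflections are still seen [8]. Dense output has been adopted in place of buffer zones [9, 10], and its implementation in CarpetX is reported to raise the order from two to four [11]. Tapered grids avoid time interpolation altogether [12].

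On the analytic side, reflection at an interface has been studied by normal modes and modified equations [13]. Schnetter, Hawley, and Hawke showed that second spatial derivatives can cost an order of accuracy at a refinement boundary [4]. Errors that oscillate with the position of an interface are known for elliptic problems [14]. We know of no earlier calculation of how the leading error of the algorithms above depends on grid alignment. Nor do we know of an error expansion for subcycled mesh refinement applied to the nonlinear Einstein equations.

This paper supplies both. Theorems 1 and 2 give the leading boundary error of the existing algorithms and show that it causes oscillating convergence. Theorem 3 shows that a different coupling of the levels gives clean convergence. We report no simulations, and we do not claim a smaller measured error for the binary of Ref. [5].

## II. NUMERICAL RELATIVITY TECHNIQUES

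### A. Plane waves at a refinement boundary

Perturb flat space by $\tilde\gamma_{yy}=1+\phi$, $\tilde\gamma_{zz}=1-\phi$, and $\tilde A_{yy}=-\tilde A_{zz}=-\Pi/2$, with $\phi$ and $\Pi$ functions of $(t,x)$. No other perturbation has the same symmetries in $y$ and $z$. The linearized BSSN, CCZ4, and Z4c equations, and their discretizations, therefore reduce exactly to
$$
\partial_t\phi=\Pi,\qquad \partial_t\Pi=\partial_x^2\phi . \tag{1}
$$

Until Sec. III D we measure $x$ and $t$ in units of the fine spacing $h$, unless $h$ is displayed. On a grid of spacing $d\in\{1,2\}$, let $\delta^2$ be the undivided second difference. The eighth-order second derivative and the fifth-order Kreiss–Oliger term are
$$
D=\frac{\delta^2G}{d^2},\qquad G=1-\frac{\delta^2}{12}+\frac{\delta^4}{90}-\frac{\delta^6}{560},\qquad Q=\frac{\sigma\delta^6}{64\,d}.
$$
The stencil of $G$, from the center outward, is $\frac{533}{420},-\frac{779}{5040},\frac{11}{504},-\frac1{560}$. The off-center weights of $d^2D$ are $\frac85,-\frac15,\frac8{315},-\frac1{560}$.

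The state $U=(\phi,\Pi)$ obeys $\partial_tU=AU$, with $A=\begin{pmatrix}Q&1\\ D&Q\end{pmatrix}$. We use the classical Runge–Kutta method (RK4) with timestep $\kappa d$, and write $R(z)=\sum_{j\le4}z^j/j!$.

The coarse grid consists of the even integers. Fine data are kept at $x\ge b$ and are copied to the coarse grid after every two fine steps. Fine data at $x<b$ come from six-point Lagrange prolongation. There are two alignments, $b=1$ (odd) and $b=2$ (even), and Carpet allows both [4]. The independent values live on the composite grid
$$
\mathcal X_b=\{\dots,-4,-2,0\}\cup\{b,b+1,\dots\}.
$$

We consider four ways of supplying boundary data.

* **H855** [4, 5]. Sixteen buffer points are refilled before each fine step. At the half step they are filled by quadratic interpolation in time through $t_{n-1},t_n,t_{n+1}$.
* **L855** [5]. The buffer is filled in the same way but has six points. The outermost is frozen during the RK4 stages, and the next three use stencils of order 2, 4, and 6. Dissipation is dropped where its stencil does not fit.
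* **Dense output.** Ghost values at each stage are built from the cubic dense output of the coarse step, by Eqs. (10)–(18) of Ref. [11].
* **Hermite.** This is H855 with the half-step value replaced by the quartic interpolant
$$
U^{n+1/2}=\frac{19U^{n-1}+36U^n+9U^{n+1}}{64}+\frac{\Delta t_c}{32}\big(3\dot U^{n-1}+18\dot U^n\big), \tag{2}
$$
where $\Delta t_c$ is the coarse step and $\dot U$ is the coarse right-hand side.

In each case one coarse step has the form
$$
U^{n+1}=M_0U^n+M_1U^{n-1}. \tag{3}
$$
The matrices are banded and polynomial in $(\kappa,\sigma)$. The matrix $M_1$ has finitely many nonzero entries and vanishes at $\kappa=0$. This form holds whether the buffer is refilled before or after restriction.

### B. Scheduled refinement

Our alternative applies to systems of the form
$$
\begin{aligned}
\partial_t\phi&=\beta^i\partial_i\phi+\alpha\Pi,\\
\partial_t\Pi&=\beta^i\partial_i\Pi+\alpha\gamma^{ij}\partial_i\partial_j\phi+N(t,x,\phi,\partial_i\phi,\Pi)
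\end{aligned}\tag{4}
$$
on a three-torus. Here $\phi$ is a vector of fields, $N$ is smooth, and $\alpha>0$, $\beta^i$, and the positive matrix $\gamma^{ij}$ are smooth functions of $\phi$. The generalized harmonic Einstein equations [1], with constraint damping and a gauge source $H_a(t,x,g)$, have this form with $\phi=g_{ab}$.

We discretize with centered eighth-order first differences $D_i$, the stencil $D$ for $D_{ii}$, and $D_{ij}=D_iD_j$ for $i\ne j$. Dissipation acts in each direction. Call the resulting right-hand side $F_h$.

Level $\ell$ has spacing $h_\ell=2^{-\ell}h$ and takes RK4 steps of size $\kappa h_\ell$. The algorithm has two operations.

1. **Evolution.** Between exchanges, each level solves
$$
\partial_tU_\ell=\zeta^2F_{h_\ell}(U_\ell). \tag{5}
$$
The mask $\zeta(x)$ is smooth. It equals 1 on the box and falls to zero across the buffer. On level 0 it is identically 1. Points outside its support do not change, so no boundary condition is needed.

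2. **Exchange.** At prescribed times, adjacent levels are combined through a smooth window $\chi(x)$:
$$
\begin{aligned}
U_{\ell-1}&\leftarrow U_{\ell-1}+\chi\,(IU_\ell-U_{\ell-1}),\\
U_\ell&\leftarrow PU_{\ell-1}+\chi\,(U_\ell-PU_{\ell-1}).
\end{aligned}\tag{6}
$$
Here $I$ is injection and $P$ is $q$-point Lagrange prolongation. When several levels are due, all restrictions are done first, from fine to coarse. The prolongations follow, from coarse to fine. The mask may then be replaced, which moves the box.

The essential rule is that the *schedule* is the same at every resolution. It consists of the exchange and output times, the masks, and the windows, all in physical units. We use values of $h$ for which the grids fit the torus and the scheduled times fall on timesteps of the levels involved. Finer levels may exchange more often than coarser ones.

For the analysis each level is defined on the whole torus, but only the points near the support of its mask are stored.

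The algorithm combines ideas from tapered grids [12] and transition zones [10]. Slowing the evolution by a position-dependent factor has been used for other purposes [15].

## III. RESULTS

### A. Strength of the boundary

Algorithms (3) leave the static solutions $\phi=a_0+a_1x$, $\Pi=0$ unchanged. Let $v_x$ be the jump in slope at $x\in\mathcal X_b$ of the piecewise linear interpolant of $\phi$. A finite stencil that annihilates linear functions is a finite combination of the $v_x$. Hence
$$
K\equiv\frac{M_0+M_1-1}{2\kappa}=\tilde K J,\qquad J(\phi,\Pi)=(v,\Pi), \tag{7}
$$
where $\tilde K$ is banded and polynomial in $(\kappa,\sigma)$.

Set $d_x=2$ for $x\le0$ and $d_x=1$ for $x\ge b$. At $\kappa=\sigma=0$, all four algorithms give
$$
\tilde K(v,\Pi)=(\Pi,\;d_x^{-1}\mathcal Gv).
$$
Here $(\mathcal Gv)_x=d_x(D\phi)_x$, with $D\phi$ evaluated using injected and prolongated values.

**Lemma 1.** *The operator $\mathcal G$ is invertible on $l^1(\mathcal X_b)$. The bounded solution of $\mathcal G^Tw=1$ differs from the vector $\tilde w$ of Table I by less than $0.005$ in every entry.*

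*Proof.* Put $v=0$ at the odd points $z<b$. The undivided coarse second difference at an even point $a$ is
$$
c_a=v_{a-1}+2v_a+v_{a+1}.
$$
At an odd point $z<b$, six-point prolongation exceeds linear interpolation by
$$
u_z=\sum_ap_{z-a}c_a,\qquad p_{\pm1}=-\tfrac{19}{256},\quad p_{\pm3}=\tfrac3{256}.
$$
Set $u=0$ elsewhere. Then $\mathcal Gv=\frac12Gc$ at coarse points, and $\mathcal Gv=Gv+Du$ at kept fine points.

To transpose these formulas, let $W$ be $w$ on the kept fine points and let $Y$ be $w$ on the coarse points $x\le0$. Extend both by zero to their full grids. For even $a$, define
$$
V_a=\tfrac12(GY)_a+\sum_{z<b,\ z\text{ odd}}p_{z-a}(DW)_z .
$$
Row $y\in\mathcal X_b$ of $\mathcal G^Tw=1$ then reads
$$
\begin{aligned}
(GW)_y+2V_y&=1&&(y\text{ even}),\\
(GW)_y+V_{y-1}+V_{y+1}&=1&&(y\text{ odd}).
\end{aligned}\tag{8}
$$

**Table I.** Trial weights, and the diagonal entry and absolute off-diagonal sum of row $y$ of Eq. (8). For all other $y$, the trial weight is 1, the diagonal entry is 1.269, and the off-diagonal sum is below 0.38.

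| $b=1$: $y$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\tilde w_y$ | 0.932 | 0.533 | 1.065 | 1.056 | 0.989 | 0.991 |
| diagonal | 1.269 | 1.282 | 1.270 | 1.269 | 1.269 | 1.269 |
| off-diagonal | 0.323 | 0.814 | 0.516 | 0.429 | 0.380 | 0.367 |

| $b=2$: $y$ | −4 | −2 | 0 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| $\tilde w_y$ | 0.996 | 0.996 | 1.084 | 1.239 | 1.177 | 0.962 | 0.968 |
| diagonal | 1.269 | 1.269 | 1.269 | 1.032 | 1.282 | 1.270 | 1.269 |
| off-diagonal | 0.355 | 0.372 | 0.430 | 0.323 | 0.511 | 0.420 | 0.380 |

Every row is diagonally dominant with margin greater than $0.46$. A Neumann series gives invertibility of $\mathcal G$ on $l^1$ and the bound $\|(\mathcal G^T)^{-1}\|_\infty<1/0.46$.

Substituting $\tilde w$ in Eq. (8) leaves residuals below $0.002$ for $-10\le y\le8$, and zero residuals elsewhere. Thus $\|w-\tilde w\|_\infty<0.002/0.46<0.005$. ∎

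We now allow parameters in the set
$$
\mathcal P=\{\kappa,\sigma\ge0:\ \kappa^2(\sigma^2+7)\le4\}.
$$

**Lemma 2.** *The inverse $\tilde K^{-1}$ on $l^1$ is meromorphic in $(\kappa,\sigma)$ on $\mathcal P$, and analytic near the origin. In particular it exists outside a set of measure zero. Where it exists, let $\Lambda(f)$ be the sum of the $v$ components of $\tilde K^{-1}f$. Then:*

*(a) $\tilde K$ is also invertible on $l^1$ with weight $e^{\pm\eta|x|}$, for small $\eta>0$;*

*(b) $\Lambda(KU)=0$ for every finitely supported $U$;*

*(c) $|\Lambda(U)|\le C\big(\max|\phi|+\sum|\Pi|\big)$.*

*At the origin, $\Lambda(f)=\sum_xd_xw_xf^\Pi_x$.*

*Proof.* Up to an operator of finite rank, $\tilde K$ is a direct sum of two block Toeplitz operators on half-lines. Such an operator is Fredholm on $l^1$ if its symbols are invertible on the unit circle [16].

Each symbol is a function of $A$ multiplied by
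$$
\tilde A=\begin{pmatrix}\sigma\delta^4/64&1\\ G/d&Q\end{pmatrix}.
$$
As symbols, $\delta^2\le0$ and $G\ge1$, so $\det\tilde A\le-1/d$. The function of $A$ is $(R(z)-1)/z$ on the coarse side and $(R(z)^2-1)/(2z)$ on the fine side, evaluated at $z=\kappa dA$.

On $\mathcal P$, the eigenvalues of $\kappa dA$ satisfy $\operatorname{Re}z\le0$ and $|z|\le2$. In this half-disk $|R(z)|<1$ except at $z=0$ [17], where both functions equal 1. So the symbols are invertible.

The set $\mathcal P$ is connected, and $\tilde K$ is invertible at the origin by Lemma 1. Its index is therefore zero. Locally, a Schur complement reduces the family to a finite analytic matrix, which proves that the inverse is meromorphic.

For (a), conjugating a banded operator by $e^{\eta|x|}$ changes it by $O(\eta)$ in norm.

For (b), $\Lambda(KU)=\sum_xv_x$, and this sum vanishes when $\phi$ has finite support.

For (c), let $\Lambda_\infty(U)=\sum d_x\Pi_x$. Evaluating the symbols at zero wavenumber shows that $\Lambda_\infty\tilde K$ and $\sum v_x$ differ in only finitely many coefficients. Thus $\Lambda-\Lambda_\infty$ is a finitely supported functional composed with $\tilde K^{-1}$. By (a), its coefficients decay exponentially, which gives the bound.

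The formula at the origin follows from $\mathcal G^Tw=1$. ∎

Next we apply one coarse step to a polynomial solution of Eq. (1). The interior stencils, the spatial prolongation, and RK4 are exact through degree four. Any error therefore comes from the treatment of time at the boundary.

Let $m$ be the lowest degree at which an error occurs. We will see that at degree $m$,
$$
\text{numerical}-\text{exact}=2\kappa\,f\,\partial_t^m\phi, \tag{9}
$$
with a fixed, finitely supported vector $f$. We define the *strength* of the boundary as
$$
\varepsilon=\Lambda(f).
$$

Adding 1 to $\phi$ at all buffer or ghost points changes $D\phi$ at $x=b,\dots,b+3$ by
$$
g=(1.42361,\,-0.17639,\,0.02361,\,-0.00179).
$$
Lemma 1 gives, for $s_b=\sum_xw_xg_x$,
$$
s_1=0.594\pm0.01,\qquad s_2=1.577\pm0.01. \tag{10}
$$

*H855.* Quadratic interpolation is exact through degree two. At degree three, its half-step error is $(2\kappa)^3\partial_t^3\phi/16$ in $\phi$ and zero in $\Pi$. This error acts during one of the two fine steps. So $m=3$ and $f=\frac14\kappa^3[(0,g)+O(\kappa+\sigma)]$.

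*Dense output.* The ghost stage values are exact through degree three. At degree four, their errors are multiples of $\kappa^4A^4U=\kappa^4(\partial_t^4\phi,0)$. To leading order, $f$ depends only on their average with the RK4 weights over both fine steps.

By Eqs. (15)–(18) of Ref. [11], the weighted ghost values average to the mean of the dense-output cubic over the coarse step. That mean is
$$
U+\tfrac12\Delta t_c\,\partial_tU+\tfrac16\Delta t_c^2\,\partial_t^2U+\tfrac1{24}\Delta t_c^3\,\partial_t^3U .
$$
It falls short of the exact time average by $\Delta t_c^4\,\partial_t^4U/120$. The true fine-grid stage values fall short by $(\Delta t_c/2)^4\,\partial_t^4U/120$. The mean ghost error is the difference, $-\Delta t_c^4\,\partial_t^4U/128$. So $m=4$ and $f=-\frac18\kappa^4[(0,g)+O(\kappa+\sigma)]$.

*L855.* Freezing a point is exact for static solutions. At degree one, the stage errors are proportional to $\partial_t\phi$, so $m=1$. Take $\phi=t$ and $\sigma=0$, and number the points inward from the frozen point $i=0$. Points $i=1,\dots,4$ couple to it with weights
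$$
r=\big(1,-\tfrac1{12},\tfrac1{90},-\tfrac1{560}\big).
$$
At the second stage, the frozen value of $\phi$ is wrong by $-\kappa/2$. This gives an error $-\kappa^2r/4$ in $\Pi$ at the third stage, and $-\kappa^3r/4$ in $\phi$ at the fourth.

At the kept points $i=6,7,8$, the final error in $\Pi$ is $-\kappa^4Dr/24$, where
$$
Dr=(7.881,\,-0.652,\,0.032)\times10^{-4}.
$$
The second fine step adds the same amount to leading order. So $f=-\frac1{24}\kappa^3[(0,Dr)+O(\kappa)]$ at $\sigma=0$.

*Hermite.* Equation (2) is exact through degree four. We assign it $m=4$ and $f=0$.

Table II collects the results of applying $\Lambda$.

**Table II.** Boundary strengths as $(\kappa,\sigma)\to0$. The constants are $\lambda_1=(1.48\pm0.03)\times10^{-5}$ and $\lambda_2=(3.76\pm0.03)\times10^{-5}$.

| Algorithm | $m$ | $\varepsilon_b$ |
|---|---|---|
| L855 | 1 | $-\lambda_b\kappa^3[1+O(\kappa)]$ at $\sigma=0$ |
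| H855 | 3 | $\frac14s_b\kappa^3[1+O(\kappa+\sigma)]$ |
| Dense output | 4 | $-\frac18s_b\kappa^4[1+O(\kappa+\sigma)]$ |
| Hermite | 4 | $0$ |

The strengths are meromorphic functions of the parameters. For the first three algorithms, it follows that $\varepsilon_1$, $\varepsilon_2$, and $\varepsilon_1-\varepsilon_2$ are nonzero, and that $\varepsilon_b\neq2$, for almost every $(\kappa,\sigma)\in\mathcal P$. We fix such parameters, with $\kappa>0$ and $\tilde K$ invertible.

### B. Phase errors

Let a wave $e^{-i\omega(t+x)}$ travel from the fine grid to the coarse grid, and set $\theta=\omega h$.

**Theorem 1.** *For small $\theta$, Eq. (3) has an exact time-harmonic solution made of a unit incident wave, a reflected wave of amplitude $\rho$, a transmitted wave of amplitude $\mathcal T$, and an exponentially localized layer. It is the only solution of this form. For fixed $b$, the amplitudes are analytic in $\theta$, and*
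$$
\rho=\frac{\mu}{2-\mu}+O(\theta^m),\qquad \mathcal T=\frac2{2-\mu}+O(\theta^m),\qquad \mu=\varepsilon_b(-i\theta)^{m-1}. \tag{11}
$$

The leading terms are the scattering amplitudes of the continuum equation
$$
\partial_t^2\phi-\partial_x^2\phi=\varepsilon_b\,h^{m-1}\,\delta(x)\,\partial_t^m\phi . \tag{12}
$$
In this sense the boundary is a thin shell.

*Proof.* With $U^n=z^nU$ and $z=e^{-2i\kappa\theta}$, Eq. (3) becomes
$$
\mathcal K(\theta)U=0,\qquad \mathcal K(\theta)=\frac{M_0+z^{-1}M_1-z}{2\kappa},\qquad \mathcal K(0)=K .
$$

On each uniform grid, the dispersion relation has an analytic branch $k=\theta+O(\theta^5)$. The waves $e^{\pm ikx}$ share an eigenvector $(1,-i\theta+O(\theta^5))$. Call the fine and coarse wavenumbers $k_f$ and $k_c$.

Let $C_f$ and $S_f$ be the fine eigenvector multiplied by $\cos k_fx$ and by $\sin(k_fx)/k_f$, restricted to $x\ge b$. Define $C_c$ and $S_c$ in the same way on $x\le0$. We look for
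$$
U=U_0+aC_f+sS_f+Z,\qquad U_0=C_c+C_f-ik_c(S_c+S_f),
$$
with $Z$ in the space $l^1_\eta$ of weight $e^{\eta|x|}$. On the coarse side, $U_0$ is a unit transmitted wave.

The operator $\mathcal K(\theta)$ maps each of the four cut-off waves to a vector supported on a fixed finite set. Therefore
$$
\mathcal B(\theta):(a,s,Z)\mapsto\mathcal K(\theta)(aC_f+sS_f+Z)
$$
is an analytic family of bounded maps from $\mathbb C^2\times l^1_\eta$ to $l^1_\eta$.

At $\theta=0$, the $\phi$ component of the argument is a decaying sequence plus $a+sx$ on the fine side. Summing $v$ twice from the left shows that $J$ maps such states isomorphically onto $l^1_\eta$, with $s=\sum v_x$. By Lemma 2(a), $\mathcal B(0)$ is invertible, and the $s$ component of its inverse is $\Lambda$. Hence $\mathcal B(\theta)$ is invertible for small $\theta$. This gives a unique analytic solution
$$
(a,s,Z)=-\mathcal B(\theta)^{-1}\mathcal K(\theta)U_0 .
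$$

On any fixed finite set, $U_0$ agrees with the continuum wave up to $O(\theta^5)$. Expand that wave in the polynomial solutions $(-i\theta)^j(t+x)^j/j!$ and use Eq. (9). This gives
$$
\mathcal K(\theta)U_0=(-i\theta)^mf+O(\theta^{m+1}).
$$
It follows that
$$
a=O(\theta^m),\qquad s=-\varepsilon_b(-i\theta)^m+O(\theta^{m+1}).
$$

On the fine side, the coefficients of $e^{\pm ik_fx}$ are
$$
\frac12\left[1+a\pm\frac{s-ik_c}{ik_f}\right].
$$
They are analytic in $\theta$. Since $k_c/k_f=1+O(\theta^4)$, they equal $\mu/2+O(\theta^m)$ and $1-\mu/2+O(\theta^m)$. Dividing by the second gives Eq. (11). ∎

Propagation over a fixed physical distance adds an error of only $O(h^4)$. Theorem 1 therefore gives the leading waveform errors.

* **L855.** As $h\to0$, the reflection tends to $\varepsilon_b/(2-\varepsilon_b)\ne0$. The limit solves Eq. (12) instead of the wave equation, and it depends on both the Courant factor and the alignment.
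* **H855.** The transmitted amplitude is $1-\frac12\varepsilon_b\omega^2h^2+O(h^3)$. At a distance $\Delta$ inside the box, the phase error of the strain is
$$
\delta\Phi=-\tfrac12\varepsilon_b\,\omega^2h^2\sin(2\omega\Delta)+O(h^3). \tag{13}
$$
* **Dense output.** The phase error of the transmitted wave, and hence of its $\psi_4$, is
$$
\delta\Phi=\tfrac12\varepsilon_b\,\omega^3h^3+O(h^4). \tag{14}
$$
* **Hermite.** All of these errors are $O(h^4)$.

Now consider a convergence series with $h_j=h_0/1.2^j$, which is approximately the ratio used in Refs. [5, 11]. Suppose the origin is a gridpoint on both levels, and the boundary of the kept region is the fine point nearest a fixed position $X$.

**Corollary 1.** *Let $\kappa$ and $\sigma$ be sufficiently small. For almost every $X$, the magnitudes of the errors (13) and (14) increase at a set of refinement steps of density exactly $1/4$. In Eq. (13) we assume $\sin2\omega\Delta\ne0$.*

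*Proof.* By Eq. (10), $\varepsilon_2/\varepsilon_1>2.5$. At high resolution, a step from odd to even alignment therefore multiplies the error (13) by more than $2.5/1.2^2>1.7$. It multiplies the error (14) by more than $2.5/1.2^3>1.4$. Every other step reduces both errors.

The two alignments in step $j$ are the parities of the integers nearest $y_j=X/h_j$ and $1.2y_j$. Both depend only on $y_j$ modulo 10. Weyl's theorem states that if the numbers $a_j$ are separated by a fixed gap, then $a_jX$ is equidistributed modulo 1 for almost every $X$ [18]. So $y_j$ is equidistributed modulo 10 for almost every $X$.

The second parity is even for half of the values of $y$. The shift $y\to y+5$ preserves the second parity and reverses the first. The pattern "odd, then even" thus has density $1/4$. ∎

The two parities also occur for the grids of Ref. [5]. For the box of radius $60M$, the five high-accuracy resolutions give $X/h=100.8,\ 120,\ 144,\ 172.8,\ 208.8$. Rounding to the nearest point gives odd, even, even, odd, odd.

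### C. The initial value problem

Theorem 1 concerns time-harmonic solutions. The same limits on the order hold for evolutions from exact data, whether or not the algorithm is stable.

**Theorem 2.** *Start L855, H855, or dense output from the exact solution $\phi=(t+x)^m/m!$, in physical units, including the past time level. Let $E^n$ be the error at time $t_n$. Then*
$$
\max_{k=n-1,\,n}\Big(\max_x|E^{k,\phi}_x|+h\sum_x|E^{k,\Pi}_x|\Big)\ge c\,|\varepsilon_b|\,h^{m-1}t_n, \tag{15}
$$
*with $c>0$ independent of $h$ and $n$.*

*Proof.* In grid units $\partial_t^m\phi=h^m$. The error has finite support and obeys
$$
E^{n+1}=M_0E^n+M_1E^{n-1}+2\kappa h^mf .
$$
Put $\mathcal I^n=\Lambda(E^n+M_1E^{n-1})$. By Lemma 2(b),
$$
\mathcal I^{n+1}-\mathcal I^n=2\kappa\Lambda(KE^n)+2\kappa h^m\varepsilon_b=2\kappa h^m\varepsilon_b .
$$
Hence $\mathcal I^n=\varepsilon_bh^{m-1}t_n$ exactly. Lemma 2(c) and the finite support of $M_1$ give Eq. (15). ∎

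This bound also restricts the nonlinear three-dimensional codes. Consider the vacuum plane waves
$$
ds^2=-dt^2+dx^2+L^2\big(e^{a\phi}dy^2+e^{-a\phi}dz^2\big),\qquad L''+\tfrac14a^2\phi'^2L=0,
$$
with $\phi$ as in Theorem 2 and $L=1+O(a^2)$. Evolve their initial data in the moving-puncture gauge, starting from unit lapse and zero shift. The Cauchy–Kovalevskaya theorem gives a local solution that is analytic in the amplitude $a$.

The numerical signal speed does not depend on $h$. For a short fixed time, the center of a box face is therefore unaffected by the edges of the box. There, the derivative of the numerical error with respect to $a$, at $a=0$, is the error in Theorem 2.

Suppose that the maximum error in $\tilde\gamma_{ij}$ and $\tilde A_{ij}$ were bounded by $C|a|h^k$ for all small $a$ and $h$. Dividing by $|a|$ and letting $a\to0$ gives $k\le m-1$. No such nonlinear error estimate can have order above **0 for L855, 2 for H855, or 3 for dense output**.

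### D. Clean convergence for the nonlinear Einstein equations

We return to physical units and to the algorithm of Sec. II B. Its *limit schedule* is obtained by solving the masked equations in the continuum and replacing $I$ and $P$ by the identity. Call the resulting fields $w_\ell$.

With proper nesting, $w_\ell$ is the true solution wherever it is used. Call a point of level $\ell$ *valid* if its past light cone, back to the last exchange, stays in the region $\zeta=1$ and ends on true data. At such points $w_\ell$ equals the true solution, by the domain-of-dependence property of Eq. (4).

Choose each window to be supported on points valid on both levels. Choose each new mask to be supported on valid points of the parent level. By induction, every masked evolution then starts from true data near the support of its mask.

The masked system becomes symmetric hyperbolic when $\partial_i\phi$ is added as a variable. Local existence [19] therefore gives smooth $w_\ell$ if the true solution is smooth, the masks have uniformly bounded derivatives, and the exchanges are frequent enough.

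We use the discrete energy norm
$$
\|U\|^2=\|\phi\|_2^2+\sum_i\|D_{+i}\phi\|_2^2+\|\Pi\|_2^2,
$$
where $D_{+i}$ is the forward difference and $\|\cdot\|_2$ includes the cell volume.

**Theorem 3.** *Fix $\sigma\geq0$ and a finite schedule on $[0,T]$, with any number of levels. Suppose the limit fields $w_\ell$ are smooth between exchanges, with $\alpha>0$ and $\gamma^{ij}$ positive definite. Then there is $\kappa_0>0$ such that the following holds for each $0<\kappa\le\kappa_0$ and each even $q\ge8$. Starting from exact data, at every scheduled time and for all small $h$,*
$$
U_\ell=w_\ell+\sum_{j=4}^{q-2}h^je_{\ell,j}+r_\ell,\qquad\|r_\ell\|\le Ch^{q-1}. \tag{16}
$$
*The functions $e_{\ell,j}$ are smooth. They do not depend on $h$ or on how the boxes are aligned with the grids.*

*Proof.* The schedule has a fixed number of operations, so it suffices to show that each one preserves the form (16).

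*Exchanges.* Injection and multiplication by a smooth window are bounded in $\|\cdot\|$, uniformly in $h$. So is $P$: it reproduces constants, so fine differences of $P\phi$ are finite combinations of coarse differences of $\phi$.

On smooth functions injection is exact. The prolongation error is $O(h^q)$ pointwise, and hence $O(h^{q-1})$ in norm. Thus Eq. (6) preserves the form (16), and acts on each coefficient through the same smooth window.

For the evolution we follow Strang's method [20]. We drop the level index, let $h$ denote the spacing of the level, and write $\mathcal S_h$ for one RK4 step of Eq. (5).

*An approximate solution.* Insert $\bar U=w+\sum_{j=1}^{q-2}h^je_j$ in
$$
\frac{\mathcal S_h\bar U(t)-\bar U(t+\kappa h)}{\kappa h}
$$
and expand in $h$. The coefficient of $h^j$ vanishes if $e_j$ solves the masked equations linearized about $w$, with a smooth source built from $w,e_1,\dots,e_{j-1}$.

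These linear hyperbolic problems have smooth solutions. We solve them in turn, with initial values taken from Eq. (16). The scheme is fourth-order consistent, so $e_1=e_2=e_3=0$. The remaining defect in one step is $O(h^q)$ in norm.

*An energy estimate.* Evaluate $\alpha$, $\beta^i$, and $\gamma^{ij}$ on $w(t_n)$, and define
$$
\mathcal A_n\begin{pmatrix}\phi\\ \Pi\end{pmatrix}=\zeta^2\begin{pmatrix}\beta^iD_i\phi+\alpha\Pi+Q\phi\\ \beta^iD_i\Pi+\alpha\gamma^{ij}D_{ij}\phi+Q\Pi\end{pmatrix}.
$$
We use a modified energy of the kind introduced in Ref. [21].

Let $i\nu_1(\xi)/h$ and $-\nu_2(\xi)/h^2$ be the symbols of $D_i$ and $D_{ii}$. The stencils give
$$
\nu_2'=2\nu_1,\qquad \nu_1'=1-\tfrac{128}{35}\sin^8(\xi/2)\le1,
$$
and $\nu_1\ge0$ on $[0,\pi]$. Integrating from zero shows that $\nu_1^2\le\nu_2$. By the Fejér–Riesz theorem there is a finite difference operator $B_i$, which annihilates constants, such that
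$$
-D_{ii}=D_i^TD_i+B_i^TB_i .
$$
Define
$$
\mathcal E_n=\|\phi\|_2^2+\|\Pi\|_2^2+\langle D_i\phi,\gamma^{ij}D_j\phi\rangle+\sum_i\langle B_i\phi,\gamma^{ii}B_i\phi\rangle .
$$
The symbol of $G$ lies between 1 and 2, so $\mathcal E_n$ is uniformly equivalent to $\|U\|^2$.

The operators $D_i$, $B_i$, and $Q$ commute with each other. Their commutators with multiplication by a smooth function are bounded in $\|\cdot\|_2$. Up to terms of size $C\|U\|^2$, the $\mathcal E_n$ inner product $(U,\mathcal A_nU)$ therefore has three parts.

* The advection terms vanish, because $D_i$ is antisymmetric.
* The terms that couple $\phi$ to $\Pi$ cancel, because
$$
\gamma^{ij}D_{ij}=-\gamma^{ij}D_j^TD_i-\sum_i\gamma^{ii}B_i^TB_i .
$$
* The dissipation terms are nonpositive. To see this, move one factor of $\zeta$, and the square root of the coefficient matrix in $\mathcal E_n$, through $Q$. Then use $Q\le0$.

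Hence $(U,\mathcal A_nU)\le C\mathcal E_n$. We also have $\|\mathcal A_n\|\le C'/h$.

Sun and Shu [22] proved that there is an absolute constant $c_0$ with the following property. If $(U,\mathcal LU)\le0$ for all $U$ and $\Delta t\|\mathcal L\|\le c_0$, then $\|R(\Delta t\,\mathcal L)^2\|\le1$. We apply this to $\mathcal L=\mathcal A_n-C$, with $\kappa_0$ chosen so that $\kappa_0C'<c_0$.

Since $\mathcal A_{n+1}=\mathcal A_n+O(1)$ and $\mathcal E_{n+1}=(1+O(h))\mathcal E_n$, two successive steps of the form $R(\kappa h\mathcal A_n)+O(h)$ increase the energy by at most a factor $1+O(h)$.

*The nonlinear remainder.* Consider grid functions whose $\phi$, $D_+\phi$, and $\Pi$ are within $O(h)$ of those of $w(t_n)$ in the maximum norm. For these functions, second differences of $\phi$ and first differences of $\Pi$ are bounded. The RK4 stage values therefore remain within $O(h)$ of $w(t_n)$ in the same sense.

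At each stage, the derivative of $\zeta^2F_h$ is $\mathcal A_n+O(1)$ in operator norm. Indeed, the principal coefficients differ from those of $\mathcal A_n$ by $O(h)$ and have bounded differences. All other terms are of lower order, with bounded coefficients. Consequently
$$
\mathcal S_h'=R(\kappa h\mathcal A_n)+O(h).
$$

Let $r^n=U^n-\bar U(t_n)$. The maximum norm is at most $Ch^{-3/2}$ times the $\|\cdot\|_2$ norm. As long as $\|r^n\|\le h^{5/2}$, the segment from $\bar U(t_n)$ to $U^n$ thus lies in the class just described. The mean value theorem gives
$$
r^{n+1}=\big[R(\kappa h\mathcal A_n)+O(h)\big]r^n+O(h^q).
$$
The two-step bound, applied over $O(1/h)$ steps, gives $\|r^n\|\le Ch^{q-1}$. For small $h$ this is below $h^{5/2}$, which closes the induction. ∎

To extract a waveform, compute $\psi_4$ with the same stencils in the interior of the valid region. Interpolate it with $q$-point stencils to the nodes of a fixed quadrature rule on the extraction sphere. Let $\Phi_h$ be the phase of the resulting mode at a scheduled time, and suppose that the limiting mode is nonzero.

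**Corollary 2.** *There are constants $\Phi_j$ such that*
$$
\Phi_h=\Phi+\sum_{j=4}^{q-4}\Phi_jh^j+O(h^{q-7/2}). \tag{17}
$$
*The amplitude has an expansion of the same form. If any $\Phi_j$ is nonzero, the phase is eventually strictly monotone along every sequence of resolutions with $h_{k+1}/h_k$ bounded below 1. Richardson extrapolation with fixed resolution ratios removes the terms of the sum one at a time.*

*Proof.* The scalar $\psi_4$ is a smooth function of position, of $\phi$ and its first two spatial derivatives, and of $\Pi$ and its first derivatives. Difference quotients of the smooth terms in Eq. (16) have Taylor expansions in $h$.

The remainder contributes at most $Ch^{-1}h^{-3/2}h^{q-1}$, and interpolation contributes $O(h^q)$. Phase and amplitude are smooth functions of a nonzero complex number, which gives Eq. (17).

If $\Phi_j$ is the first nonzero coefficient, then $\Phi_h-\Phi=\Phi_jh^j(1+o(1))$. This gives monotonicity. The statement on extrapolation follows from the expansion. ∎

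The same proof allows the scheduled operation $U\leftarrow U_*+\chi(U-U_*)$, with $U_*$ a fixed smooth field. This can be used to refill black-hole interiors [23], together with masks that vanish deep inside the holes. Changes confined to the interior of the event horizon leave the exterior valid. Smoothness of the limit schedule remains a hypothesis in that case.

## IV. DISCUSSION

Both anomalies seen by ZPL arise for a linear, fully resolved wave crossing one static boundary. The reduced buffer was expected to cause an $O(h)$ error. It causes an $O(1)$ error, because a second derivative acts on boundary values that are wrong by $O(h)$.

The oscillation with resolution needs no unresolved radiation. It appears because the coefficient of the leading error takes two different values. Higher resolution does not remove it, and neither does dense output.

These results do not show that the same mechanisms dominate in a puncture binary. In particular, ZPL measured a roughly first-order dependence of the L855 phase on the Courant factor, while our plane-wave coefficient is cubic at zero dissipation. Their reflected pulse may well contribute too.

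The third-order error of dense output is compatible with the fourth-order tests of Ref. [11]. Over a distance $\Delta$ on the coarse grid, the RK4 phase error has magnitude about $\frac2{15}\kappa^4(\omega h)^4\omega\Delta$. For small $\kappa$ and $\sigma$, the term (14) exceeds this only when $\omega h\lesssim s_b/(2\omega\Delta)$. It will therefore appear as resolutions improve.

Two inexpensive changes follow for existing codes. The first is to place each static box face at the same position, on a coarse gridpoint, at every resolution. The amplitudes in Theorem 1 are then analytic in $h$. The second is to use Eq. (2), which removes the second- and third-order boundary terms. We have not proved stability of any of the four algorithms of Sec. II A, so the second change should be tested numerically.

Scheduled refinement comes with a complete stability and convergence proof, at the price of a buffer of fixed physical width. That width is the light travel distance between exchanges plus the width of the mask's transition. The work still scales as $h^{-4}$, with a larger constant. The number of exchanges does not grow with resolution, so a large $q$ adds little to the cost.

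The constants in Theorem 3 depend on the schedule and on the duration of the run. The theorem does not cover physical outer boundaries, the BSSN system, or the nonsmooth fields at a puncture.

## V. CONCLUSION

We computed the leading error that a refinement boundary produces in a plane gravitational wave. It is of order zero for reduced buffers, two for standard buffers, and three for dense output. Its coefficient depends on the parity of the boundary point, and for small Courant factor and dissipation this makes convergence nonmonotonic at arbitrarily high resolution.

Coupling the levels through smooth windows on a fixed physical schedule removes the dependence on alignment to any prescribed order. For smooth solutions of the nonlinear generalized harmonic Einstein equations, the waveform then has the error expansion that Richardson extrapolation requires.
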